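\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sing}{\mathcal S}
\newcommand{\n}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The optimal number of sheets in CMC disks]{The optimal number of sheets in embedded constant mean curvature disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an embedded constant mean curvature disk with $|A|=\Lambda/R$ at a point at distance $R$ from the boundary contains an almost flat multi-valued graph with $(\pi^{-2}-o(1))\log^2\Lambda$ sheets, as $\Lambda\to\infty$. The constant is optimal, even for minimal disks. Nothing is assumed about the mean curvature $h$. We show instead that $hR\Lambda\le 4\sqrt2\,\pi+o(1)$ when $R$ is the Euclidean distance, and this constant is optimal too.
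\end{abstract}
\maketitle

\section*{Introduction}

In this paper we determine how many times an embedded constant mean curvature (CMC) disk has to spiral around a point of large curvature. A \emph{CMC disk} will be a compact disk embedded in $\R^3$ whose mean curvature $h=k_1+k_2\ge0$ is constant, so minimal disks are included. We write $|A|$ for the norm of the second fundamental form. The main theorem is this:

\begin{theorem}\label{main}
Given $\eps>0$, there exists $\Omega>1$ so:\\
Let $\Sigma$ be a CMC disk, $0\in\Sigma$, $0<R\le\dist_\Sigma(0,\partial\Sigma)$ and $\Lambda=R|A|(0)$. If $\Omega/|A|(0)\le r<R/\Omega$, then $\Sigma$ contains, after a rotation, an $N$-valued graph $\Sigma_g$ over $D_{R/\Omega}\setminus D_r$ with gradient $\le\eps$, $\dist_\Sigma(0,\Sigma_g)\le2r$ and
\[
N\ge\frac{1-\eps}{\pi^2}\Big(\log^2\Lambda-\log^2\frac Rr\Big).
\]
\end{theorem}

Thus the number of sheets is at least of order $\log\Lambda$ when the graph starts on the scale of the curvature, and of order $\log^2\Lambda$ when it starts on the scale of $R$. The examples in Appendix A show that the factor $1/\pi^2$ cannot be increased at any of these scales. In particular we find how much curvature is needed to force $N$ sheets.

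\begin{corollary}\label{threshold}
Fix $\omega>1$ and a sufficiently small $\eps>0$. Let $\Lambda_N$ be the infimum of the numbers $\Lambda$ such that every CMC disk with $|A|(0)\dist_\Sigma(0,\partial\Sigma)\ge\Lambda$ contains an $N$-valued graph with gradient $\le\eps$ over some annulus $D_{\omega r}\setminus D_r$. Then
\[
\log\Lambda_N=(\pi+o(1))\sqrt N\qquad\text{as }N\to\infty.
\]
\end{corollary}

Theorem \ref{main} does not ask $h$ to be small. Large curvature forces it to be small, at the following rate.

\begin{theorem}\label{curv}
Given $\eps>0$, there exists $\Lambda_0$ so:\\
Let $\Sigma$ be a CMC disk with $0\in\Sigma$ and $\partial\Sigma\cap B_R(0)=\emptyset$. If $R|A|(0)\ge\Lambda_0$, then
\[
hR^2|A|(0)\le4\sqrt2\,\pi+\eps .
\]
The number $4\sqrt2\,\pi$ cannot be lowered. Moreover, there is an absolute constant $C$ such that $h\,|A|(p)\dist_\Sigma(p,\partial\Sigma)^2\le C$ at every point of every CMC disk.
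\end{theorem}

The constants $\Omega$, $\Lambda_0$ and $C$ come from compactness and are not explicit. We obtain the value $4\sqrt2\,\pi$ only for the Euclidean distance.

Colding and Minicozzi \cite{CM1,CM2} proved that for every $N$ a minimal disk with large enough curvature contains an $N$-valued graph, and that the graph extends to the scale of the boundary. Tinaglia \cite[Theorem 0.1]{T1} found the graph in CMC disks, on the scale of the curvature, assuming that $h$ is small and that $|A|\le2|A|(0)$ in a large ball; see also \cite{T2}. Meeks and Tinaglia \cite{MT1} extended multi-valued graphs in CMC disks to a fixed scale, and deduced that $|A|(p)$ is bounded by some function of $h>0$ and of the distance to the boundary. They also proved a limit lamination theorem \cite{MT2}, which builds on \cite{CM4,MR} and is our main tool. These results give no rates. Bernstein and Breiner showed that a minimal disk is close to a helicoid on the scale of the curvature \cite{BB1}, though not on the scale of the boundary \cite{BB2}. In \cite{BB1} they also gain sheets by iterating the Harnack inequality, which yields a number of sheets logarithmic in the ratio of the scales.

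The idea of our proof is the following. Near its axis the disk looks like a helicoid whose pitch $a$ changes slowly, and the sheets last until $a$ reaches $r$. So we have to bound the rate at which $a$ grows. Let $R=1$ and $L=\log(1/a)$.

First, we show that each sheet keeps the shape of a helicoid out to a radius which is a power of $a$.

Second, we show that in logarithmic coordinates, rescaled by $L$, the separation between the sheets converges to a positive harmonic function $W$. This function continues across the axis to a strip of width $2$, and on the axis it records the pitch.

Third, we use the positivity of $W$ twice. The Harnack inequality in the strip says that $a$ grows by at most a factor $e^{\pi/2}$ while the surface turns through an angle $L$, and this gives Theorem \ref{main}. The minimum principle bounds $a$ from below by the separation far from the axis, and this gives Theorem \ref{curv}.

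Several ingredients are borrowed. The Harnack inequality for the separation is from \cite{CM1}. Laurent expansions of sheets and the logarithm of the Gauss map are used in \cite{CM6,BB1}. Following the curve of vertical tangent planes is an idea of Meeks \cite{Me}, and the comparison of oppositely oriented sheets is from \cite{MT1}.

Section 1 collects the known results that we need. In Section 2 we study the sheets that leave a small helicoid, and in Section 3 we construct $W$. Sections 4 and 5 prove Theorems \ref{main} and \ref{curv}. Appendix A contains the examples. Appendix B contains the rescaling arguments, including the one that recovers the theorem of \cite{T1}.

\section{Constant mean curvature surfaces}

In this section we fix notation and state the results that we quote.

We write $\R^3=\C\times\R$, with coordinates $(z,x_3)$, $z=\rho e^{i\vartheta}$, and vertical unit vector $e_3$. Euclidean balls, intrinsic balls and disks in $\C$ are denoted by $B_r$, $\BB_r$ and $D_r$. The unit normal $\nu$ points in the direction of the mean curvature vector when $h>0$, and $K_\Sigma$ is the Gaussian curvature. Let $\PP$ be the universal cover of $\C\setminus\{0\}$, with conformal coordinate $\log\rho+i\vartheta$.

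\begin{definition}
An \emph{$N$-valued graph} over $D_{\bar r}\setminus D_r$ is the graph of a function $u$ on $\{r\le\rho\le\bar r,\ |\vartheta|\le N\pi\}\subset\PP$ whose \emph{separation} $w(\rho,\vartheta)=u(\rho,\vartheta+2\pi)-u(\rho,\vartheta)$ has no zeros.
\end{definition}

Suppose that two graphs with small gradient have the same constant mean curvature with respect to the upward normal. Then their difference solves an equation
\begin{equation}\label{div}
\operatorname{div}(b\nabla w)=0,
\end{equation}
where the symmetric matrix $b$ tends to $I$ as the gradients tend to zero. This applies to the separation of a graph over a connected domain of $\PP$ contained in a CMC disk. By embeddedness, such a separation vanishes either identically or nowhere. The form of \eqref{div} and the size of $b-I$ are the same in the coordinates $(\log\rho,\vartheta)$. The Harnack inequality and the H\"older estimate \cite[Chapter 8]{GT} give the next lemma.

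\begin{lemma}\label{harnack}
Given $\eta,T>0$, there exists $T'$ so: If $w>0$ solves \eqref{div} with $|b-I|\le\frac12$ on a disk of radius $T'$ in the $(\log\rho,\vartheta)$-plane, then $\sup w\le(1+\eta)\inf w$ on the concentric disk of radius $T$.
\end{lemma}

We use three theorems of Meeks and Tinaglia.

\begin{theorem}[{\cite[Theorem 1.1]{MT2}}]\label{LL}
Let $M_n$ be CMC disks with $0\in M_n$, $\dist(0,\partial M_n)\to\infty$ and $\liminf|A_{M_n}|(0)>0$. Then a subsequence satisfies one of the following.
\begin{itemize}
\item[(A)] $M_n$ converges smoothly on compact sets, with multiplicity one or two, to a helicoid.
\item[(B)] $|A_{M_n}|\to\infty$ at some points tending to $0$. Away from a line through $0$, the curvatures are locally bounded and $M_n$ converges to the foliation by planes orthogonal to that line.
\end{itemize}
\end{theorem}

In case (B), elliptic estimates show that off the line $|A|\to0$ and the tangent planes converge to the planes of the foliation. The same then holds inside any intrinsic balls of fixed radius, in a bounded region, on which $|A|$ is uniformly bounded, because such balls have smooth limits.

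\begin{theorem}[{\cite[Theorem 1.1]{MT1}}]\label{MTcurv}
Given $\delta,h_0>0$, there is a bound for $|A|(p)$ valid for all CMC disks with $h\ge h_0$ and all $p$ with $\dist(p,\partial\Sigma)\ge\delta$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{MT3}}]\label{chord}
There exists $\delta_0>0$ so: If $\Sigma$ is a CMC disk and $\dist_\Sigma(p,\partial\Sigma)\ge R$, then $\Sigma$ contains a disk through $p$ with boundary in $\partial B_{\delta_0R}(p)$.
\end{theorem}

\section{Multi-valued graphs leaving a helicoid}

In this section we follow the sheets of a small helicoid outward and estimate them at every scale.

Throughout Sections 2--5, $\Sigma_n$ is a sequence of CMC disks with $\partial\Sigma_n\cap B_1=\emptyset$. We pass to subsequences freely and often omit the index $n$. Positive constants $C,c$ are independent of $n$, and $s_n\ll t_n$ means $s_n/t_n\to0$. The \emph{pitch} at $p$ is $a(p)=\sqrt2/|A|(p)$. It equals $1$ on the axis of the helicoid
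\begin{equation}\label{hel}
\zeta=s+i\theta\longmapsto(e^{i\theta}\sinh s,\ \theta),\qquad\text{with normal}\quad\n(\zeta)=\frac{(-ie^{i\theta},\ \sinh s)}{\cosh s}.
\end{equation}

\begin{definition}
A sequence $p_n\in\Sigma_n$, contained in a compact subset of $B_1$, is \emph{central} if $a(p_n)\to0$ and every subsequence of $(\Sigma_n-p_n)/a(p_n)$ subconverges, as in (A), to a helicoid whose axis passes through the origin.
\end{definition}

When the multiplicity is two we only use the copy containing $p_n$. A statement proved for all central sequences holds uniformly over families of them, as one sees by choosing the worst member for each $n$.

\begin{lemma}\label{pick}
Let $x_n\in\Sigma_n$ stay in a compact subset of $B_1$, and let $1/|A|(x_n)\ll r_n\to0$. Then there are central points $p_n$ with $\dist_\Sigma(p_n,x_n)\ll r_n$ and $|A|(p_n)\ge(1-o(1))|A|(x_n)$.
\end{lemma}

\begin{proof}
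Take $1/|A|(x_n)\ll t_n\ll r_n$ and let $y_n$ maximize $|A|(y)(t_n-\dist_\Sigma(y,x_n))$. Then $|A|(y_n)\ge|A|(x_n)$, and $|A|\le2|A|(y_n)$ on an intrinsic ball about $y_n$ of radius $\gg1/|A|(y_n)$. So (B) cannot hold for $|A|(y_n)(\Sigma_n-y_n)$. Choose $p_n$ converging at this scale to a point of the axis of the limit helicoid, where its curvature is largest.
\end{proof}

\begin{proposition}\label{sheet}
Let $p_n$ be central and $a=a(p_n)$. Choose one of the two rays of the limit helicoid that leave the origin orthogonally to the axis. There exist $K,C$ and unit vectors $e(p_n)$, asymptotically parallel to the axis, so:\\
Take coordinates centered at $p_n$ in which $\varphi_n=|e_3\times e(p_n)|\to0$ and the ray is $\vartheta=0$. For $n$ large, the half of the helicoid containing the ray continues in $\Sigma_n$ as a graph $u$ over $\{a\le\rho\le1/K,\ |\vartheta|\le10\pi\}$, with these properties.
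\begin{itemize}
\item[(i)] $|\nabla u|\le C(\sqrt{a/\rho}+\sqrt\rho+\varphi_n)$ and $0<|w|\le Ca^{3/4}$.
\item[(ii)] Let $\beta=2izu_z$. If $\varphi_n=O(a^{1/8})$ and $a\ll\rho_n\le a^{11/12}$, then $\beta(\rho_n,0)\neq0$, and $\beta(\rho_n\lambda,\vartheta)/\beta(\rho_n,0)\to1$ smoothly on compact sets of $(\lambda,\vartheta)$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $p_n=0$ and call $\rho_n$ \emph{intermediate} if $a\ll\rho_n\ll1$.

\emph{Step 1: a ray.} Let $\sigma(\rho)$, $\rho\ge a$, be an integral curve of $\nabla_\Sigma|x|$, parametrized by $|\sigma(\rho)|=\rho$, which at scale $a$ converges to the chosen ray. Set
\[
\alpha(\rho)=\rho^{-1}|\langle\nu(\sigma(\rho)),\sigma(\rho)\rangle|+\rho\sup_{\BB_{\rho/4}(\sigma(\rho))}|A|.
\]
The curve can be continued as long as $\alpha$ is small. We claim that $\alpha(\rho_n)\to0$ for all intermediate $\rho_n$. On the helicoid $\alpha=O(a/\rho)$. So if the claim fails, there are $\eta\in(0,\frac1{10})$ and intermediate $\rho_n$ with $\alpha(\rho_n)=\eta$ and $\alpha\le\eta$ on $[\rho_n/2,\rho_n]$. The disks $\Sigma_n/\rho_n$ are in case (B). The rescaled arc of $\sigma$ converges to an arc in one plane $\Pi$ of the foliation, at a distance from the singular line greater than a quarter of the radius. Hence $\alpha(\lambda\rho_n)\to\dist(0,\Pi)/\lambda$ for $\frac12\le\lambda\le1$. This gives $\alpha(\rho_n/2)\to2\eta$, a contradiction.

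\emph{Step 2: graphs along the ray.} Let $\rho_n$ be intermediate. By Step 1, (B) and path lifting, $\Sigma_n$ contains a graph $v^{\rho_n}$ through $\sigma(\rho_n)$ over the plane $\nu(\sigma(\rho_n))^\perp$. After rescaling by $1/\rho_n$, these graphs are defined on domains exhausting $\PP$ and tend smoothly to zero. We put $\vartheta=0$ at $\sigma(\rho_n)$.

Since this holds for every intermediate sequence, there is $K$ such that the following quantities are defined for all $\rho\in[Ka,1/K]$. Let $m(\rho)$ be $\rho^2\sup|A|$, taken over the part of the graph of $v^\rho$ with $\rho/2\le|z|\le2\rho$ and $|\vartheta|\le12\pi$. Let $w_0(\rho)$ be the absolute value of the separation of $v^\rho$ at $\sigma(\rho)$. We may assume $m(\rho)\le\rho$.

At $\rho=Ka$ the number $w_0$ is comparable to $a$, so $w_0$ never vanishes. By Lemma \ref{harnack}, if $K$ is large, it changes by a factor of at most $2^{1/4}$ on each interval $[\rho,2\rho]$. Integrating the Hessian of $v^\rho$ twice along a circle gives $w_0\le Cm$. Therefore
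\begin{equation}\label{sep}
w_0(\rho)\le Ca(\rho/a)^{1/4},\qquad m(\rho)\ge ca(\rho/a)^{-1/4}.
\end{equation}

\emph{Step 3: linearization.} Let $\chi(\lambda)=\max(\lambda^{-1/2},\lambda^{3/2})$. Suppose that $t_n$ is intermediate and
\begin{equation}\label{growth}
\limsup m(\lambda t_n)/m(t_n)\le C\chi(\lambda)\qquad\text{for all }\lambda>0.
\end{equation}
Let $V_n(z)=(v^{t_n}(t_nz)-\text{const})/m(t_n)$, normalized to vanish at the point corresponding to $\sigma(t_n)$. Its gradient vanishes there too. By \eqref{growth} its Hessian is locally bounded for $|\vartheta|\le11\pi$. By $w_0\le Cm$ and Lemma \ref{harnack} its separation converges to a constant. Also $h_nt_n^2\le\sqrt2\,m(t_n)$. So, by the CMC equation and Schauder estimates, $V_n$ converges smoothly on $\PP$ to a function $V$ with constant Laplacian and single-valued gradient. Moreover $\nabla^2V\not\equiv0$ and $|z|^2|\nabla^2V|\le C\chi(|z|)$.

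Letting $|z|\to\infty$ shows that $\Delta V=0$. Thus $V_z$ is holomorphic on $\C\setminus\{0\}$, and the bound on its derivative leaves only two Laurent coefficients:
\begin{equation}\label{laurent}
V_z=c_0+c_1/z,\quad c_1\ne0.\qquad\text{In particular, }\ m(\lambda t_n)/m(t_n)\to1
\end{equation}
locally uniformly in $\lambda$.

\emph{Step 4: proof of (i).} We claim that $m(\rho)\le C(a^{1/2}\rho^{1/2}+\rho^{3/2})$. The ratio of the two sides is bounded when $\rho/a$ or $1/\rho$ is bounded. Suppose that its supremum tends to infinity, and choose $t_n$ where it is at least half of the supremum. Then $t_n$ is intermediate and $m(\lambda t_n)\le2\max(\lambda^{1/2},\lambda^{3/2})m(t_n)$. This implies \eqref{growth} and contradicts \eqref{laurent} for small $\lambda$.

Define $e(p_n)=\nu(\sigma(\sqrt a))$. Integrating $|A|\le m/\rho^2$ along $\sigma$ gives
\begin{equation}\label{tilt}
|\nu(\sigma(\rho))-e(p_n)|\le C(\sqrt{a/\rho}+\sqrt\rho).
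\end{equation}
So $e(p_n)$ is asymptotically parallel to the axis. After increasing $K$, the graphs $v^\rho$ are graphs over the horizontal plane. They join with each other and with the helicoidal piece to form $u$. Now (i) follows from \eqref{tilt}, the bound on $m$, \eqref{sep} and Lemma \ref{harnack}.

\emph{Step 5: proof of (ii).} Let $a\ll\rho_n\le a^{3/4}$. Choose $t_n\in[Ka,1/K]$ where $m(t)/\chi(t/\rho_n)$ is at least half of its supremum, hence at least $m(\rho_n)/2$. If $t_n/a$ were bounded, we would get $m(\rho_n)\le Ca(\rho_n/a)^{-1/2}$. If $1/t_n$ were bounded, we would get $m(\rho_n)\le C\rho_n^{3/2}\le Ca^{9/8}$. Both contradict \eqref{sep}, which in particular gives $m(\rho_n)\ge ca^{17/16}$. So $t_n$ is intermediate, and \eqref{growth} holds because $\chi(\lambda\lambda')\le\chi(\lambda)\chi(\lambda')$.

If $t_n/\rho_n$ tended to $0$ or to $\infty$, we would have $\limsup m(\lambda t_n)/m(t_n)\le2\lambda^{-1/2}$ for all $\lambda$, or $\le2\lambda^{3/2}$ for all $\lambda$. Either contradicts \eqref{laurent}. Hence $t_n$ is comparable to $\rho_n$, and Step 3 applies to $\rho_n$ itself.

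It follows that $m(t)\le2(t/\rho)^{1/2}m(\rho)$ for $a\ll\rho\le t\le a^{3/4}$. We integrate $m(t)/t^2$ from $\rho$ to $a^{3/4}$ and use \eqref{tilt} at $a^{3/4}$. For $a\ll\rho\le a^{9/10}$ this gives
\[
|\nu(\sigma(\rho))\times e_3|\le Cm(\rho)/\rho+Ca^{1/8}\le Cm(\rho)/\rho,
\]
where the last step is \eqref{sep}. So if $\rho_n\le a^{11/12}$, then $(u(\rho_nz)-\text{const})/m(\rho_n)$ converges smoothly to a function $U$ which differs from $V$ by an affine function and satisfies $|U_z|\le C/|z|$ along $\vartheta=0$. Therefore $U_z=c_1/z$, which is (ii).
\end{proof}

Embeddedness forces nearby helicoids to be almost parallel.

\begin{lemma}\label{dir}
Let $p_n,p_n'$ be central, with $d=\max(a(p_n),a(p_n'),|p_n-p_n'|)\to0$. Then $|e(p_n)\times e(p_n')|\le Cd^{1/4}$, whichever rays are chosen.
\end{lemma}

\begin{proof}
Rescale by $1/\sqrt d$ about $p_n$. By Proposition \ref{sheet}(i), over the annuli $\frac14\le\rho\le4$ the two graphs are $Cd^{1/4}$-close in $C^1$ to the planes $e(p_n)^\perp$ and $e(p_n')^\perp$. If the angle between these planes exceeded a large multiple of $d^{1/4}$, the graphs would cross transversally near a unit vector common to both planes.
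\end{proof}

\begin{lemma}\label{vertical}
Let $p_n\to q$ be central, with $e(p_n)\to e$. Suppose that $y_n\in\Sigma_n$, $y_n\to q$ and $\liminf|\nu(y_n)\times e|>0$. Then $|A|(y_n)\to\infty$, and $|A|(y_n)(\Sigma_n-y_n)$ subconverges to a helicoid with axis parallel to $e$. In particular, $y_n$ is central if $\langle\nu(y_n),e\rangle\to0$.
\end{lemma}

\begin{proof}
Let $t_n$ be the least $t$ with $t\max_{\Sigma_n\cap\overline B_t(y_n)}|A|\ge1$. Then $t_n\to0$. Rescale by $1/t_n$ and apply Theorem \ref{LL} about a point where the maximum is attained. In case (A), the axis is parallel to $e$ by Lemma \ref{dir}, and we are done.

In case (B), Lemma \ref{pick} gives central points at distance $O(t_n)$ from $y_n$ with pitch $\ll t_n$. By Proposition \ref{sheet}(i) and Lemma \ref{dir}, the planes of the foliation are orthogonal to $e$. Since $|A|\le1/t_n$ in $B_{t_n}(y_n)$, we get $\nu(y_n)\to\pm e$, contrary to assumption.
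\end{proof}

Let $p_n\to0$ be central. Coordinates centered at $p_n$ are \emph{adapted} if $|e_3\times e(p_n)|\to0$, $\nu(p_n)=\n(0)$, and the limit helicoid is \eqref{hel}. Any such choice of vertical direction can be completed to adapted coordinates, after moving $p_n$ by $o(a(p_n))$ and, if necessary, reflecting.

The \emph{axis} is the curve $\gamma$ in $\Sigma_n$ defined by
\[
\gamma(0)=p_n,\qquad\nu(\gamma(\theta))=\n(i\theta).
\]
We write $a(\theta)=a(\gamma(\theta))$. As long as $|\gamma|=o(1)$, its points are central by Lemma \ref{vertical}. So the Gauss map is a local diffeomorphism there, and $\gamma$ can be continued. The handedness cannot jump, so the limit helicoid at $\gamma(\theta)$ is \eqref{hel} rotated by $\theta$. Hence
\begin{equation}\label{slow}
\gamma'(\theta)=a(\theta)(e_3+o(1)),\qquad(\log a(\theta))'=o(1).
\end{equation}
Let $u_\theta$ be the graph given by Proposition \ref{sheet} at $\gamma(\theta)$ for the ray in direction $e^{i\theta}$, with the angle along this ray taken to be $\theta$. It has upward normal and positive separation.

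\begin{lemma}\label{glue}
Let $r_n<\bar r_n\to0$. Let $I_n$ be intervals on which, uniformly, $|\gamma|\to0$ and $|z(\gamma(\theta))|+a(\theta)\ll r_n$. Take polar coordinates about any point within $o(r_n)$ of $p_n$. Then the $u_\theta$ fit together into one graph $u$ over $\{r_n\le\rho\le\bar r_n,\ \vartheta\in I_n\}$, with $w>0$ and $\sup|\nabla u|\to0$.
\end{lemma}

\begin{proof}
Each $u_\theta$ is defined on $\{r_n\le\rho\le\bar r_n,\ |\vartheta-\theta|\le6\pi\}$. Its gradient there is $o(1)$ by Proposition \ref{sheet}(i) and Lemma \ref{dir}. If $|\theta-\theta'|\le1$, then $u_\theta$ and $u_{\theta'}$ agree on an open part of the helicoidal piece at $\gamma(\theta)$. By uniqueness of lifts they agree on the overlap of the domains above.
\end{proof}

\section{The pitch along the axis}

In this section we show that the pitch is governed by a positive harmonic function on a strip.

\begin{proposition}\label{key}
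Let $p_n\to0$ be central, $a=a(p_n)$ and $L=\log(1/a)$. Take adapted coordinates with $|e_3\times e(p_n)|=O(a^{1/4})$. Along a subsequence there is a positive harmonic function $W$ on $\{\xi+i\tau:|\xi|<1\}$, even in $\xi$ and with $W(0)=1$, so:
\begin{itemize}
\item[(i)] For every $T$, the axis is defined for $|\theta|\le TL$. Uniformly there, $|z(\gamma(\theta))|=o(a)$ and $a(\theta)/a=W(i\theta/L)+o(1)$.
\item[(ii)] Let $w$ be the separation of the graph of Lemma \ref{glue}, with $r_n=aL$ and $1/L\le\bar r_n\to0$. Then, locally uniformly in $0<\xi<1$,
\[
W_n(\xi+i\tau):=\frac{w(a^{1-\xi},L\tau)}{2\pi a}\longrightarrow W(\xi+i\tau).
\]
\end{itemize}
\end{proposition}

\begin{proof}
We fix $T$; a diagonal argument then lets $T\to\infty$.

\emph{Step 1: inverting the Gauss map.} By \eqref{slow}, the axis exists for $|\theta|\le TL$, with $a(\theta)=a^{1+o(1)}$ and $|\gamma(\theta)|\le a^{1-o(1)}$. By Lemma \ref{dir}, Proposition \ref{sheet}(ii) applies at every $\gamma(\theta)$, for both rays.

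We lift the meridian $s\mapsto\n(s+i\theta)$ to $\Sigma_n$ through the Gauss map, starting at $\gamma(\theta)$. For bounded $s$ the lift exists and converges to a ruling of the helicoid. After that it runs in one of the two graphs of Proposition \ref{sheet}. On such a graph the normal is parallel to $\n(s+i\theta)$ exactly when $2iu_z=e^{-i\theta}/\sinh s$. With $z$ measured from the center of the graph, this reads
\begin{equation}\label{zbeta}
z=\beta e^{i\theta}\sinh s .
\end{equation}
For $a(\theta)\ll\rho\le a(\theta)^{11/12}$, the gradient of $\log\beta$ in the coordinates $(\log\rho,\vartheta)$ is $o(1)$. Since $u_\vartheta=\Re\beta$, we have there
\begin{equation}\label{wbeta}
0<w=2\pi\Re\beta+o(|\beta|),\qquad\text{so}\quad|\arg\beta|\le\pi/2+o(1).
\end{equation}
By \eqref{zbeta}, the lift therefore stays within angle $\pi$ of the ray, and $\log\rho$ grows at rate $1+o(1)$ in $|s|$. So it continues up to $|s|=L/20$. We obtain a smooth map $X$ from the rectangle $\{|s|\le L/20,\ |\theta|\le TL\}$ to $\Sigma_n$, with $\nu(X(\zeta))=\n(\zeta)$.

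Define
\[
f=P+iQ=\partial_\theta X_3+i\,\partial_sX_3 .
\]
For bounded $s$, convergence to the helicoid gives $f=(1+o(1))a(\theta)$. On the graphs $du=\Im(\beta\,dz/z)$. So \eqref{zbeta} gives $f=(1+o(1))\beta$ when $s\to+\infty$, and $f=(1+o(1))\bar\beta$ when $s\to-\infty$. These approximations hold with derivatives. Thus $f\ne0$ and, uniformly on the rectangle,
\begin{equation}\label{fest}
|\arg f|\le\frac\pi2+o(1),\quad|\nabla\log f|=o(1),\quad h=o(|A|),\quad\big|\nabla\log|K_\Sigma|\big|\le C .
\end{equation}
The last two follow for large $|s|$ from $u_{z\bar z}=o(|\beta|/\rho^2)$ and $2iu_{zz}=-(1+o(1))\beta/z^2$. In particular $|f|=a^{1+o(1)}$.

\emph{Step 2: $f$ is almost holomorphic.} Write $dX=S\,d\n$, where $S$ is symmetric and $|\operatorname{tr}S|=h/|K_\Sigma|$. In the orthonormal frame $\cosh s\,\n_s$, $\cosh s\,\n_\theta$ one has $S_{11}=Q\cosh^2s$ and $S_{12}=P\cosh^2s$. With $\psi=\operatorname{tr}S/\cosh s$, this gives
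\begin{equation}\label{weier}
\begin{aligned}
X_s&=\big(e^{i\theta}(P\cosh s+iQ\sinh s),\ Q\big),\\
X_\theta&=\big(e^{i\theta}(iP\sinh s-Q\cosh s+\psi),\ P\big).
\end{aligned}
\end{equation}
The identity $X_{s\theta}=X_{\theta s}$ becomes $2f_{\bar\zeta}=i\psi_s/\cosh s$. By \eqref{fest}, $1/|K_\Sigma|=|\det S|\le C|f|^2\cosh^4s$ and $|\psi_s|\le C|\psi|$. The $h_n$ are bounded, by Theorem \ref{MTcurv}. Hence
\[
|\psi|\le C|f|^2\cosh^3s,\qquad|f_{\bar\zeta}/f|\le C|f|\cosh^2s\le a^{4/5}.
\]

So the $\bar\partial$-derivative of $\zeta\mapsto\log(f(L\zeta)/a)$ is $O(La^{4/5})$. Subtracting its Cauchy transform, we find
\[
f(L\zeta)=aF_n(\zeta)(1+O(a^{1/2})),
\]
where $\log F_n$ is holomorphic, has bounded imaginary part, and tends to $0$ at the origin. A subsequence of $F_n$ converges to a holomorphic function $F$ without zeros on $|\Re\zeta|<1/20$. On the imaginary axis $F$ is real, and $a(L\tau)/a\to F(i\tau)$.

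By \eqref{weier}, the derivative of $z(\gamma(\theta))$ is $-ae^{i\theta}\Im F_n(i\theta/L)+O(a^{3/2})$. Since $\Im F_n(i\tau)\to0$ in $C^1$, an integration by parts gives $z(\gamma(\theta))=o(a)$.

\emph{Step 3: the separation.} Lemma \ref{glue} now applies. Let $0<\Re\zeta<1/20$. By \eqref{zbeta}, $X(L\zeta)$ lies on the graph $u$ over a point with $\log(\rho/a)+i\vartheta=L\zeta+O(1)$. By \eqref{wbeta}, the separation there is $2\pi a(\Re F(\zeta)+o(1))$.

The positive functions $W_n$ solve equations \eqref{div} with $b\to I$ uniformly. By the Harnack and H\"older estimates, they subconverge on $0<\xi<1$ to a nonnegative harmonic function. This function equals $\Re F$ for $\xi<1/20$. Since $F$ is real on the imaginary axis, $\Re F$ is even in $\xi$. Even reflection therefore gives $W$, which is positive because $W(0)=1$.
\end{proof}

\begin{corollary}\label{block}
In any adapted coordinates, and for $|\theta|\le L$,
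\[
a(\theta)\le(e^{\pi/2}+o(1))a,\qquad|\gamma(\theta)|\le CaL,\qquad\dist(\gamma(\theta),\R\,e(p_n))=o(a).
\]
\end{corollary}

\begin{proof}
The map $e^{-i\pi\zeta/2}$ sends the strip to a half-plane and sends $i\tau$ to $e^{\pi\tau/2}$. The Harnack inequality in the half-plane gives $W(i\tau)\le e^{\pi|\tau|/2}$. This proves the corollary when $e_3=\pm e(p_n)$. If the coordinates are rotated by $o(1)$, the new axis is the image under $X$ of a curve uniformly $o(1)$-close to $\theta\mapsto i\theta$. So its points move by $o(a)$ and their pitch changes by a factor $1+o(1)$.
\end{proof}

\section{Counting the sheets}

We now iterate Corollary \ref{block} along the axis.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that for some $\eps$ there is a counterexample with $\Omega=n$ for every $n$. Rescale so that $R=1/\delta_0$. By Theorem \ref{chord}, the counterexample contains a disk $\Sigma_n\ni0$ with boundary in $\partial B_1$. Its inner radius $r_n$ satisfies $r_n<\bar r_n:=R/n$ and $r_n|A|(0)\to\infty$. Let $p_n$ be given by Lemma \ref{pick} with $x_n=0$, and take adapted coordinates with $|e_3\times e(p_n)|=O(a(p_n)^{1/4})$.

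Fix $\mu>\pi/2$ and put
\[
a_0=a(p_n),\quad a_j=a_0e^{\mu j},\quad L_j=\log\frac1{a_j},\quad E=\log\frac{r_n}{a_0},\quad J=\Big\lfloor\frac{E-\sqrt E}\mu\Big\rfloor .
\]
Then $E\to\infty$ and $a_J\ll r_n$. Define $\theta_0=0$ and $\theta_{j+1}=\theta_j+\log(1/a(\theta_j))$. We claim that, for $n$ large and $j<J$,
\[
a(\theta)\le a_{j+1}\quad\text{and}\quad|\gamma(\theta)|\le C\sum_{i\le j}a_iL_i\qquad\text{on }[\theta_j,\theta_{j+1}].
\]
The sum is at most $Ca_jL_j\le Cr_n\log(1/r_n)\to0$. So, as long as the claim holds, the points $\gamma(\theta_j)$ are central and Corollary \ref{block} applies to them uniformly. Since $t\log(1/t)$ is increasing for small $t$, the claim follows by induction.

By Lemma \ref{dir}, $|e(\gamma(\theta_j))\times e_3|\le C(a_jL_j)^{1/4}$. By Corollary \ref{block}, on $[\theta_j,\theta_{j+1}]$ the axis therefore moves horizontally by at most
\[
Ca_j+Ca_jL_j(a_jL_j)^{1/4}\le Ca_j .
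\]
Summing, $|z(\gamma(\theta))|+a(\theta)\le Ca_J\ll r_n$ on $[0,\theta_J]$. Furthermore,
\[
\theta_J\ge\sum_{j<J}L_j\ge\int_0^J(L_0-\mu t)\,dt\ge\frac{1-o(1)}{2\mu}\,E\,(2L_0-E).
\]
Since $a_0\le2/|A|(0)$,
\[
E\ge\log\Lambda-\log\frac R{r_n}-C,\qquad2L_0-E\ge\log\Lambda+\log\frac R{r_n}-C,
\]
and both right-hand sides tend to infinity.

The same estimates hold for negative $\theta$. Apply Lemma \ref{glue} about the original origin, which is within $o(r_n)$ of $p_n$. It gives an $N$-valued graph over $D_{\bar r_n}\setminus D_{r_n}$ with gradient $o(1)$ and
\[
N\ge\frac{1-o(1)}{2\pi\mu}\Big(\log^2\Lambda-\log^2\frac R{r_n}\Big).
\]
Following the sheet $u_0$, we reach this graph from $0$ by a path of length $(1+o(1))r_n$. For $\mu$ close to $\pi/2$ and $n$ large, this is a contradiction.
\end{proof}

\section{The upper bound on the mean curvature}

In this section we show that the mean curvature keeps the sheets apart far from the axis, and we carry this information back to the axis using $W$.

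Suppose that $|A_{\Sigma_n}|(0)\to\infty$ and $h_n>0$. By Theorem \ref{MTcurv}, $h_n\to0$. After passing to a subsequence, there is a relatively closed set $\Sing\subset B_1$ with two properties. Each of its points is a limit of points where $|A|\to\infty$. In $B_1\setminus\Sing$ the curvatures are locally bounded and $\Sigma_n$ converges to a minimal lamination. We call a leaf \emph{stable} if its universal cover is stable.

\begin{lemma}\label{leaf}
Each $q\in B_1$ has a neighborhood $U$ and a number $\delta>0$ so: If $x\in U$ lies on a stable leaf $\Gamma$, then there is a smooth compact minimal disk $G\ni x$ with $\partial G\cap B_\delta(x)=\emptyset$, contained in $\Gamma$ except possibly for one interior point.
\end{lemma}

\begin{proof}
For $q\notin\Sing$ this follows from the curvature bound. Let $q\in\Sing$. By Lemma \ref{pick} there are central points $p_n\to q$, and we may assume $e(p_n)\to e_3$. Fix a small $\eta>0$. Two facts hold in a small ball about $q$.

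(a) Stable leaves have slope at most $\eta$. Otherwise, by Lemma \ref{vertical}, stable leaves would contain pieces arbitrarily close, after rescaling, to arbitrarily large pieces of a helicoid. But the helicoid is unstable.

(b) Through each $q'\in\Sing$ passes a minimal graph $G_{q'}$ of slope at most $\eta$, over a disk of fixed radius about $z(q')$, such that $G_{q'}\setminus\{q'\}$ lies in a leaf. Moreover, $\Sing$ misses the cone $\{|x_3-x_3(q')|<|z-z(q')|\}$. Indeed, $q'$ is a limit of central points, whose directions are close to $\pm e_3$ by Lemma \ref{dir}. The statement about the cone follows from (B), applied at intermediate scales. The graphs of Proposition \ref{sheet} have separation tending to zero, so they converge to a single-valued minimal graph over a punctured disk. The puncture is removable \cite{Be}.

Now take $\delta$ small and $x\in\Gamma$ close to $q$. We try to lift to $\Gamma$ the horizontal segments of length $2\delta$ starting at $z(x)$. If all of them lift, we have found $G$. Otherwise, by (a), one of the lifts converges to a point $q'\in\Sing$. If this lift lies in $G_{q'}$, we take $G=G_{q'}$.

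Suppose that it does not. By (a) and (b), the end of the lift extends in $\Gamma$ to a graph over a sector $\{0<\rho<\rho_0,\ |\vartheta|<1/(2\eta)\}$ centered at $z(q')$, and this graph is disjoint from $G_{q'}$. The difference of the two heights solves \eqref{div}, has a fixed sign, and is $O(\rho)$ along the lift. For $\eta$ small, Lemma \ref{harnack} says that it decreases by a factor of at most $\sqrt2$ when $\rho$ is halved. This is a contradiction.
\end{proof}

We say that $x,x'\in\Sigma_n$ \emph{face each other} if $x'-x$ is a positive multiple of $\nu(x)$ and $\langle\nu(x),\nu(x')\rangle<0$.

\begin{lemma}\label{gap}
If, along a subsequence, $x_n,x_n'$ face each other and $x_n\to x\in B_1\setminus\Sing$, then
\[
\liminf\frac{|x_n-x_n'|}{h_n}\ge\frac{1-|x|^2}2 .
\]
\end{lemma}

\begin{proof}
Let $g(x)\in[0,\infty]$ be the infimum of the left-hand side over all such sequences. If the lemma fails, there is $\lambda\in(0,1)$ with
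\[
M:=\inf_{B_1\setminus\Sing}\Big(g(x)-\lambda\frac{1-|x|^2}2\Big)<0 .
\]
Since $g\ge0$, a minimizing sequence subconverges to some $q\in B_1$. Let $U,\delta$ be given by Lemma \ref{leaf}. Choose $x\in U$, and points $x_n\to x$ and $x_n'$ facing each other, with
\begin{equation}\label{almostmin}
\lim\frac{|x_n-x_n'|}{h_n}-\lambda\frac{1-|x|^2}2<M+\frac{1-\lambda}2\,\delta^2 .
\end{equation}

Let $\Gamma$ be the leaf through $x$. The sheet through $x_n'$ is a normal graph over the sheet through $x_n$, with height $v_n>0$. The two mean curvature vectors point toward each other, so $v_n$ solves a linear equation $\mathcal L_nv_n=-2h_n$ with $\mathcal L_n\to\Delta+|A|^2$. By the Harnack inequality this description continues along every path in $\Gamma$, and $v_n/h_n$ subconverges on the universal cover of $\Gamma$ to a function $v$ with
\[
\Delta v+|A|^2v=-2,\qquad v\ge g\ge0 .
\]
By the strong maximum principle $v>0$, so $\Gamma$ is stable. Let $G$ be given by Lemma \ref{leaf}, and consider on the universal cover of $G\cap\Gamma$ the function
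\[
\Psi(y)=v(y)-\lambda\frac{1-|y|^2}2+\frac{1-\lambda}2|y-x|^2 .
\]
Since $\Delta|y|^2=4$ on a minimal surface, $\Psi$ is superharmonic. It is at least $M$ everywhere, and at least $M+\frac{1-\lambda}2\delta^2$ over $\partial G$. The cover is a compact disk or, conformally, a closed half-plane. In both cases the minimum principle holds for superharmonic functions bounded below. This contradicts \eqref{almostmin}.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{curv}]
If it fails, then after rescaling there are $\Sigma_n$ as above with $h_n|A|(0)\ge4\sqrt2\,\pi+\eps$. By Lemma \ref{pick} there are central points $p_n\to0$ whose pitch $a$ satisfies
\[
\liminf\frac{h_n}{4\pi a}>\kappa\qquad\text{for some }\kappa>1.
\]
We apply Proposition \ref{key}, and fix $T$.

The graph $u_\theta$ has upward normal. Between any two of its consecutive sheets lies a sheet of the graph given by the opposite ray at $\gamma(\theta)$, which has downward normal. This is true on the helicoid, and it persists by embeddedness. Fix a small $\rho_0$, and let $\eta(\rho_0)$ denote quantities that tend to zero with $\rho_0$. Each point of the middle sheets of $u_\theta$ over $\rho=\rho_0$ then faces a point at distance at most $(1+\eta(\rho_0))w$. These points accumulate only in $B_{2\rho_0}\setminus\Sing$, by (b) in the proof of Lemma \ref{leaf}. So Lemma \ref{gap} gives $w\ge(\frac12-\eta(\rho_0))h_n$ there, for $n$ large and all $|\theta|\le TL$.

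Letting $\bar r_n\to0$ slowly enough, we conclude that
\[
W_n\ge\kappa\quad\text{on the segment}\quad\xi=\xi_n:=1-\frac{\log(1/\bar r_n)}L,\quad|\tau|\le T,
\]
and $\xi_n\to1$. The equations for $W_n$ are uniformly elliptic up to this segment. Compare the positive function $W_n$, on half-disks of radius $\frac14$, with a solution whose boundary values lie in $[0,\kappa]$, equal $\kappa$ on the middle of the flat side and vanish on the round side. The boundary H\"older estimate \cite[Theorem 8.27]{GT} gives $W_n\ge\kappa-C(\xi_n-\xi)^\alpha$ for $|\tau|\le T-1$ and $\xi$ near $\xi_n$, with $C$ and $\alpha>0$ independent of $n$ and $T$.

Hence $W\ge\kappa-C(1-|\xi|)^\alpha$ near both edges of the strip. Since $W>0$, the minimum principle in the strip gives $W\ge\kappa$. This contradicts $W(0)=1$.
\end{proof}

The other two assertions of Theorem \ref{curv} are proved in the appendices.

\appendix
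\section{Examples}

Here we show that both constants are optimal. We begin with minimal disks that have few sheets. As in \cite{CM5}, embeddedness is checked one horizontal slice at a time. We write $\log_+=\max(\log,0)$.

\begin{proposition}\label{few}
There exists $\eps_0>0$ so: Given $\kappa\in(1,\pi)$, there is $C_\kappa$ such that for all large $L$ there is an embedded minimal disk $\Sigma\ni0$ with
\[
\dist(0,\partial\Sigma)\ge1/C_\kappa,\qquad|A|(0)=e^L/\sqrt2,\qquad\sup|A|\le2|A|(0),
\]
in which every $N$-valued graph, over any plane, with $N\ge2$, gradient $\le\eps_0$ and inner radius $r$ satisfies
\[
N\le\frac1{\pi\kappa}\Big(L^2-\log_+^2\frac1{C_\kappa r}\Big)+C_\kappa .
\]
\end{proposition}

\begin{proof}
In this proof $c,C$ may depend on $\kappa$. Let $\ell=\ell(\theta)=\sqrt{L^2-\kappa|\theta|}$. On the convex set $U=\{\zeta=s+i\theta:\ell(\theta)\ge\max(|s|,\ell_0)\}$ define
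\[
f=P+iQ=\exp\big(-\sqrt{L^2+i\kappa\zeta}\,\big)+\exp\big(-\sqrt{L^2-i\kappa\zeta}\,\big).
\]
If $x+iy$ is either of the two square roots, then $x\ge\ell$ and $|y|=\kappa|s|/(2x)\le\kappa/2<\pi/2$. For one of them $x\le\ell+\kappa/2$. So, for $\ell_0=\ell_0(\kappa)$ large,
\begin{equation}\label{fex}
ce^{-\ell}\le P\le|f|\le2e^{-\ell},\qquad|f'|\le|f|/100 .
\end{equation}
The function $f$ is real on both coordinate axes. The formulas \eqref{weier}, with $\psi=0$ and $X(0)=0$, define a minimal immersion $X=(z,x_3)$ with normal $\n$ and $|A|=\sqrt2/(|f|\cosh^2s)$. By convexity $f(i\theta)\ge f(0)=2e^{-L}$. Together with \eqref{fex}, this gives the statements about $|A|$.

\emph{Embeddedness.} The height $x_3$ is even in $s$, while
\[
z=e^{i\theta}\int_0^s(P\cosh t+iQ\sinh t)\,dt=:\beta e^{i\theta}\sinh s
\]
is odd in $s$. By \eqref{fex}, $ce^{-\ell}\le\Re\beta\le|\beta|\le2e^{-\ell}$. The level curves of $x_3$ are graphs over $s$, and along them $dz/ds=e^{i\theta}(|f|^2/P)\cosh s$. Since $\Re\beta>0$, the modulus $|z|$ increases strictly with $|s|$. So each level curve is embedded.

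On $\partial U$ we have $\max(|z|,|x_3|)\ge2c_0$ for some $c_0=c_0(\kappa)>0$. Indeed, $|z|\ge ce^{-\ell}\sinh\ell$ where $|s|=\ell$, and $|x_3|=|\int_0^\theta P|\ge c$ where $\ell=\ell_0$. Hence the level curves with $|x_3|\le c_0$, followed from $s=0$ until $|z|=c_0$, form an embedded disk $\Sigma$ with $\dist(0,\partial\Sigma)\ge c_0$.

On the half $s>0$, the angle $\vartheta=\theta+\arg\beta$ is a function of $(\rho,x_3)\in(0,c_0]\times[-c_0,c_0]$. As in \eqref{zbeta}, $dx_3=\Im(\beta\,dz/z)$. Therefore
\begin{equation}\label{Theta}
|\vartheta-\theta|<\pi/2,\qquad|\partial_{x_3}\vartheta|\le Ce^\ell,\qquad|\partial_\rho\vartheta|\le C/\rho .
\end{equation}

\emph{Counting.} Consider an $N$-valued graph over a plane $e^\perp$, as in the statement. Let $s_0$ be a large absolute constant. If $\eps_0$ is small, then $|s|\ge s_0$ on the graph. Otherwise its Gauss image lies in a small cap away from the poles. It then corresponds to a small set of parameters, on whose convex hull $dX$ is almost constant, and no chord of the graph is parallel to $e$. By symmetry we assume $s\ge s_0$. Then $e$ is almost vertical.

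A line parallel to $e$ meets the inner boundary of the graph in $N$ points, with consecutive points at most $2\pi\eps_0r$ apart. On these points choose a branch $\vartheta_0$ of $\arg z$ with values in an interval of length $\pi$. Label each point by the integer $(\vartheta-\vartheta_0)/2\pi$.

The labels are distinct. To see this, note that for $s\ge s_0$, \eqref{fex} and \eqref{weier} show that $z$ is close to $\frac12fe^\zeta$ and that $|d\log z-d\zeta|\le|d\zeta|/10$. Suppose that two points have the same label, and join their parameters by a segment in $U$. Along it $\log z$ moves in an almost constant direction, and the values of $\vartheta$ at the ends differ by at most $\pi$. So the horizontal length of the image is at most an absolute multiple of $|z-z'|$. Its slope is at most $1/\sinh s_0$. For $s_0$ large the chord cannot be almost vertical, a contradiction.

Consequently $|\vartheta-\vartheta'|\ge\pi$ for consecutive points. We have $\rho\ge ce^{-\ell}$ at these points, and $\ell$ changes by a bounded amount when $\vartheta$ changes by $\pi$. So by \eqref{Theta} each point is at least $ce^{-\ell}$ away from its neighbors. Hence $e^{-\ell}\le Cr$ at all $N$ points, that is,
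\[
|\theta|\le\frac1\kappa\Big(L^2-\log_+^2\frac1{Cr}\Big).
\]
Counting the available labels proves the proposition.
\end{proof}

Take $R=1/C_\kappa$, so that $\log\Lambda=L+O(1)$. When $r|A|(0)$ is large and $r\le R$, the bound above is $(\frac1{\pi\kappa}+o(1))(\log^2\Lambda-\log^2(R/r))$. Letting $\kappa\to\pi$ shows that Theorem \ref{main} is optimal at every scale.

For Theorem \ref{curv} we use pieces of the helicoidal CMC surfaces of do Carmo and Dajczer \cite{dCD}.

\begin{proposition}\label{twizzler}
Given $\lambda\in(0,1)$, for $R$ large there are CMC disks with $h=4\pi\lambda/R^2$ and points $p$ such that $\dist(p,\partial\Sigma)\ge R-o(1)$ and $|A|(p)\ge\sqrt2-o(1)$.
\end{proposition}

\begin{proof}
Let $k_0=\pi\lambda/(2\log R)$ and $k(\rho)=h\rho^2/2-k_0$. Let $\rho_0=(1+o(1))k_0$ be the positive root of $k(\rho)=-\rho$. For $\rho_0\le\rho\le R$ set
\[
\phi(\rho)=\int_{\rho_0}^\rho\frac kt\sqrt{\frac{1+t^2}{t^2-k^2}}\;dt .
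\]
The graphs $u=\vartheta\pm\phi(\rho)$, $\vartheta\in\R$, satisfy $\rho u_\rho/\sqrt{1+|\nabla u|^2}=\pm k$, so they have mean curvature $\pm h$. In the parameter $\pm\sqrt{\rho-\rho_0}$ they join analytically along the helix $\rho=\rho_0$. The resulting CMC strip is embedded provided that $-\pi<\phi<0$ on $(\rho_0,R]$.

On $(\rho_0,1]$ the function $\phi$ is decreasing. Substituting $t=\rho_0\tau$, dominated convergence gives
\[
\phi(1)\to-\int_1^\infty\frac{d\tau}{\tau\sqrt{\tau^2-1}}=-\frac\pi2 .
\]
On $[1,R]$ the integrand is $k/t+O(|k|/t^3)$. So, uniformly there,
\[
\phi(\rho)=-\frac\pi2-\frac{\pi\lambda}2\,\frac{\log\rho}{\log R}+\pi\lambda\frac{\rho^2}{R^2}+o(1).
\]
The main term is at least $-\frac\pi2(1+\lambda)$. It is convex in $\log\rho$, so it is at most $-\frac\pi2(1-\lambda)$. The strip is therefore embedded.

Let $\Sigma$ be its part with $|x_3|\le R$, and let $p=(\rho_0,0)$. Along the helix the normal is radial, so it turns at rate $(1+\rho_0^2)^{-1/2}$. Hence one principal curvature has absolute value at least $1-o(1)$. Since $h\to0$, so does the other.
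\end{proof}

For these disks $\liminf h\,|A|(p)\dist(p,\partial\Sigma)^2\ge4\sqrt2\,\pi\lambda$, while $|A|(p)\dist(p,\partial\Sigma)\to\infty$. So the constant in Theorem \ref{curv} cannot be lowered.

\section{Rescaling}

We finish with the statements that follow by choosing scales.

Fix $\omega>1$ and $\eps>0$. Apply Theorem \ref{main} with any $\eps'\le\eps$, the corresponding $\Omega$, and $r=R/(2\omega\Omega)$. For $\Lambda$ large we obtain a graph over $D_{\omega r}\setminus D_r$ with gradient $\le\eps$, at intrinsic distance at most $2r$ from $0$, with at least
\[
\frac{1-\eps'}{\pi^2}\big(\log^2\Lambda-\log^2(2\omega\Omega)\big)
\]
sheets. This gives $\log\Lambda_N\le(\pi+o(1))\sqrt N$. For $\eps\le\eps_0$, Proposition \ref{few} gives the reverse inequality, and Corollary \ref{threshold} follows.

Taking $R=r_0$ recovers \cite[Theorem 0.1]{T1}, in which $|A|(0)=C/r_0$ and the boundary lies outside $B_{\bar lr_0}$. One can take $\bar l=1$ and $C=\exp((\pi+o(1))\sqrt N)$, and omit both the bound on $h$ and the bound on $\sup|A|$. Proposition \ref{few} shows that, even with those two hypotheses, $C\bar l$ has to be at least $\exp((\pi-o(1))\sqrt N)$ when $\eps\le\eps_0$.

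Finally, let $p$ be an interior point of a CMC disk and let $R=\delta_0\dist_\Sigma(p,\partial\Sigma)$. By Theorem \ref{chord}, the inequality of Theorem \ref{curv}, with $\eps=1$, applies in $B_R(p)$. If $R|A|(p)\ge\Lambda_0$, it gives $hR^2|A|(p)\le4\sqrt2\,\pi+1$. Otherwise $h\le\sqrt2\,|A|(p)$ gives $hR^2|A|(p)\le\sqrt2\,\Lambda_0^2$. This proves the last assertion of Theorem \ref{curv}.

\end{document}
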